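\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title[Discontinuous Sampling Functions]{A Short Proof That Discontinuous Sampling
Functions Exclude Absolutely Continuous Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik and Killip showed that a discrete Schr\"odinger operator with ergodic
potential $V_\omega(n)=f(T^n\omega)$ has no absolutely continuous spectrum when $f$
has a suitable discontinuity. We give a short proof that depends neither on Kotani
theory nor on the theorems of Last--Simon, Breimesser--Pearson, or Remling.

The main step is an application of Cauchy's integral formula in the initial value of
a continued fraction. It shows directly that limits of translates of a potential are
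reflectionless on the absolutely continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be irrational, $\lambda>0$, and $f:\R/\Z\to\R$ bounded. For
$\omega\in\R/\Z$, define an operator on $\ell^2(\Z)$ by
$$
[H_\omega\phi](n)=\phi(n+1)+\phi(n-1)+\lambda f(\omega+n\alpha)\phi(n).
$$
Damanik and Killip \cite{DK} proved the following result, which answered a conjecture
of Aubry and of Jitomirskaya and Mandel'shtam.

\begin{theorem}\label{T1}
Assume that $f$ is discontinuous at exactly one point and that this discontinuity is
not removable. Then the absolutely continuous spectrum of $H_\omega$ is empty for
every $\omega$.
\end{theorem}

The purpose of this note is to give an elementary proof of this and of the main
theorem of \cite{DK}, which concerns general dynamical systems.

Let $T$ be a homeomorphism of a compact metric space $\Omega$, let $\mu$ be an
invariant ergodic probability measure, and let $f:\Omega\to\R$ be bounded and
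measurable. Put
$$
V_\omega(n)=f(T^n\omega),\qquad
[H_\omega\phi](n)=\phi(n+1)+\phi(n-1)+V_\omega(n)\phi(n).
$$
A number $l$ is an \textit{essential limit} of $f$ at $\omega_0$ if there are sets
$\Omega_1,\Omega_2,\ldots$ of positive measure such that every choice of points
$\omega_k\in\Omega_k$ satisfies $\omega_k\to\omega_0$ and $f(\omega_k)\to l$.

\begin{theorem}\label{T2}
Assume that $f$ has two distinct essential limits at some $\omega_0\in\Omega$ and is
continuous at $T^n\omega_0$ for each $n<0$. Then the absolutely continuous spectrum of
$H_\omega$ is empty for $\mu$-almost every $\omega$.
\end{theorem}

The discontinuity produces two limits of translates of $V_\omega$ that have the same
past and different values at the origin. This observation, from \cite{DK}, is the easy
part. The difficulty is to show that such a pair is incompatible with absolutely
continuous spectrum, and two ways of doing so are known.

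The first, taken in \cite{DK}, is to quote Kotani theory \cite{K1,K2,S}; see \cite{D}
for an exposition. That theory derives the reflectionless property from the behavior of
the Lyapunov exponent near the real axis, and then extends it to the topological
support of the process. To reach every $\omega$ in Theorem~\ref{T1}, the
semicontinuity theorem of Last and Simon \cite{LS} is used as well.

The second is to quote Remling's theorem \cite[Theorem~1.4]{R1} that right limits are
reflectionless. This rests on the value distribution theory of Breimesser and Pearson
\cite{BP1,BP2}. One partitions the set of energies, controls harmonic measures by the
hyperbolic metric, moves off the real axis by an estimate that is uniform over all
Herglotz functions, and relates convergence in value distribution to ordinary
convergence. Later versions, such as \cite{BLY,BRZ,CF}, also go through value
distribution.

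Our strategy is to prove Remling's theorem from scratch (Lemma~\ref{key}) without any
of these steps. We keep the insight of Breimesser and Pearson, as explained in
\cite{R1}: at real energies, the conjugate of the right $m$-function obeys the
recursion of the left one, while at complex energies this recursion forgets its
initial value. The obstacle to combining the two facts is that the relevant initial
value depends on the energy, and not analytically. Where they approximate it by step
functions, we use Cauchy's formula to write the solution \emph{exactly} as an average of
solutions with constant initial values. The resulting identity is linear in bounded
analytic functions, so one can simply take its weak limit.

We have not found this argument in the literature. Weak limits of boundary values (of
logarithms of Herglotz functions) were used by Remling \cite{R2} to prove
semicontinuity of reflection coefficients. The passage from the reflectionless property
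to determinism is Kotani's.

\section{A Brief Review of $m$-Functions}

This section contains only standard material. Write $\C_+=\{z:\im z>0\}$, and let
$$
\kappa(\zeta)=\frac{\zeta-i}{\zeta+i},\qquad\text{so that}\qquad
\kappa(1/\bar\zeta)=-\overline{\kappa(\zeta)}.
$$
The map $\kappa$ takes $\C_+$ onto the unit disk. We quote two classical facts; see
\cite[Chapters~I and~II]{G} and \cite[Appendix~B]{T}.

\begin{itemize}
\item[(A)] A bounded analytic function $g$ on $\C_+$ has boundary values
$g(E)=\lim_{y\downarrow0}g(E+iy)$ for a.e.\ $E\in\R$ and is their Poisson integral. If
they vanish on a set of positive measure, then $g\equiv0$.
\item[(B)] If $F(z)=\int(x-z)^{-1}d\rho(x)$ for a finite positive measure $\rho$, then
the absolutely continuous part of $\rho$ has density $\pi^{-1}\im F(E)$.
\end{itemize}

Applying (A) to $\kappa\circ F$ shows that an analytic $F:\C_+\to\C_+$ has finite,
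non-zero boundary values a.e., and is determined by its boundary values on any set of
positive measure.

Given a bounded $V:\Z\to\R$, let $H$ be the Schr\"odinger operator with potential $V$,
and let $H_\pm$ be its restrictions to $\Z_+=\{0,1,\ldots\}$ and
$\Z_-=\{\ldots,-2,-1\}$. The functions
$$
m_+(z,V)=\langle\delta_0,(H_+-z)^{-1}\delta_0\rangle,\qquad
m_-(z,V)=\langle\delta_{-1},(H_--z)^{-1}\delta_{-1}\rangle
$$
map $\C_+$ analytically into itself and are bounded by $1/\im z$. Let $S$ be the
shift, $[SV](n)=V(n+1)$, and abbreviate
$$
a_n=m_+(z,S^nV),\qquad b_n=m_-(z,S^nV),\qquad
G_n=\langle\delta_n,(H-z)^{-1}\delta_n\rangle.
$$
Taking Schur complements at the site $n$ gives
\begin{equation}\label{rec}
\begin{gathered}
a_n=\frac1{V(n)-z-a_{n+1}},\qquad b_{n+1}=\frac1{V(n)-z-b_n},\\
G_n=\frac1{V(n)-z-a_{n+1}-b_n}.
\end{gathered}
\end{equation}
Let $\Sigma_\pm(V)$ be the set of real $E$ at which $m_\pm(E,V)$ exists and lies in
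$\C_+$.

\begin{lemma}\label{ac}
If $\Sigma_+(V)$ and $\Sigma_-(V)$ have Lebesgue measure zero, then $H$ has no
absolutely continuous spectrum.
\end{lemma}

\begin{proof}
The boundary values of $a_0$ and $b_0$ are real a.e. By \eqref{rec}, so are those of
all $a_n$, $b_n$, and $G_n$. By (B), the spectral measure of every $\delta_n$ is
singular.
\end{proof}

Next, the continued fractions in \eqref{rec} depend little on their tails.

\begin{lemma}\label{tail}
Let $\im z>2$. Suppose that $x_j,x_j'\in\C_+$ and $v_j,v_j'\in\R$ satisfy
$x_j=(v_j-z-x_{j+1})^{-1}$ and $x_j'=(v_j'-z-x_{j+1}')^{-1}$ for $0\le j\le N$. Then
$$
|x_0-x_0'|\le4^{-N}+\sum_{j<N}|v_j-v_j'|.
$$
\end{lemma}

\begin{proof}
For $j\le N$ we have $|x_j|,|x_j'|\le\frac12$, and hence
$|x_j-x_j'|\le\frac14\bigl(|v_j-v_j'|+|x_{j+1}-x_{j+1}'|\bigr)$. Iterate, and use
$|x_N-x_N'|\le1$.
\end{proof}

Finally, convergence far from the real axis implies weak convergence on it.

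\begin{lemma}\label{weak}
Let $F_k,F:\C_+\to\C_+$ be analytic, with $F_k(z)\to F(z)$ whenever $\im z>2$. Then
$$
\int_\R h(E)\,\kappa(F_k(E))\,dE\to\int_\R h(E)\,\kappa(F(E))\,dE
\qquad\text{for all }h\in L^1(\R).
$$
\end{lemma}

\begin{proof}
By (A), this holds when $h$ is the Poisson kernel of a point with $\im z>2$. As
$|\kappa|\le1$, it is enough to know that these kernels span a dense subspace of $L^1$.
If $u\in L^\infty$ annihilates them, its Poisson integral is harmonic and vanishes on
an open set. It therefore vanishes identically, and $u=0$.
\end{proof}

\section{Absence of Absolutely Continuous Spectrum}

Call $W$ a \textit{limit of $V$ at $\pm\infty$} if $S^{n_k}V\to W$ pointwise for some
sequence $n_k\to\pm\infty$. We first prove that such limits are reflectionless. The
statement is due to Remling \cite{R1}; the proof is the contribution of this note.

\begin{lemma}\label{key}
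If $V$ is bounded and $W$ is a limit of $V$ at $\pm\infty$, then
$$
m_+(E,W)\,\overline{m_-(E,W)}=1\qquad\text{for a.e. }E\in\Sigma_\pm(V).
$$
\end{lemma}

\begin{proof}
The reflection $n\mapsto-1-n$ interchanges $m_+$ and $m_-$, as well as the two ends of
$\Z$. So we may assume that $S^{n_k}V\to W$ with $n_k\to+\infty$.

Run the recursion for $b_n$ from an arbitrary initial value $s\in\C_+$:
$$
\beta_0(z,s)=s,\qquad\beta_{n+1}(z,s)=\frac1{V(n)-z-\beta_n(z,s)}\qquad(\im z\ge0).
$$
Each $\beta_n$ is a rational function of $(z,s)$ that is regular and takes values in
$\C_+$ when $\im z\ge0$ and $\im s>0$. Letting $k\to\infty$ and then $N\to\infty$ in
Lemma~\ref{tail}, first with $x_j=a_{n_k+j}$, $x_j'=m_+(z,S^jW)$ and then with
$x_j=\beta_{n_k-j}$, $x_j'=m_-(z,S^{-j}W)$, we obtain
\begin{equation}\label{conv}
a_{n_k}(z)\to m_+(z,W),\qquad\beta_{n_k}(z,s)\to m_-(z,W)\qquad(\im z>2,\ s\in\C_+).
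\end{equation}

Now let $E\in\Sigma_+(V)$. By \eqref{rec}, $a_{n+1}=V(n)-z-1/a_n$, so every $a_n(E)$
with $n\ge0$ exists and lies in $\C_+$. Since $V(n)-E$ is real, the same identity says
that $1/\overline{a_n(E)}$ obeys the recursion defining $\beta_n$. Thus
\begin{equation}\label{same}
1/\overline{a_n(E)}=\beta_n\bigl(E,\zeta(E)\bigr),\qquad\text{where }
\zeta(E)=1/\overline{a_0(E)}\in\C_+.
\end{equation}

Let $K\subset\C_+$ be compact, let $\Gamma\subset\C_+$ be a positively oriented circle
with $K$ in its interior, and let $A$ be any subset of
$\{E\in\Sigma_+(V):\zeta(E)\in K\}$ of finite measure. Apply $\kappa$ to \eqref{same},
use Cauchy's formula in the variable $s$, and integrate over $A$:
\begin{equation}\label{cauchy}
-\int_A\overline{\kappa(a_n(E))}\,dE
=\frac1{2\pi i}\oint_\Gamma\int_A\frac{\kappa(\beta_n(E,s))}{s-\zeta(E)}\,dE\,ds.
\end{equation}
The integrand on the right is bounded by $1/\operatorname{dist}(K,\Gamma)$. Put $n=n_k$
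and let $k\to\infty$. By \eqref{conv}, Lemma~\ref{weak} applies to the left side and,
for each fixed $s$, to the inner integral on the right. Bounded convergence then gives
\begin{align*}
-\int_A\overline{\kappa(m_+(E,W))}\,dE
&=\frac1{2\pi i}\oint_\Gamma\int_A\frac{\kappa(m_-(E,W))}{s-\zeta(E)}\,dE\,ds\\
&=\int_A\kappa(m_-(E,W))\,dE.
\end{align*}
As $A$ and $K$ are arbitrary, the first and last integrands agree a.e.\ on
$\Sigma_+(V)$. That is, $\kappa(1/\overline{m_+})=\kappa(m_-)$ there, and $\kappa$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $l\ne l'$ be essential limits of $f$ at $\omega_0$, exhibited by sets $\Omega_k$
and $\Omega_k'$. By the ergodic theorem for $T$ and $T^{-1}$, almost every $\omega$ has
the following property:
\begin{equation}\label{visit}
\begin{gathered}
\text{$T^n\omega$ visits each of the sets $\Omega_k$, $\Omega_k'$ infinitely often,}\\
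\text{both as $n\to+\infty$ and as $n\to-\infty$.}
\end{gathered}
\end{equation}
Fix any such $\omega$ and a sign $\pm$. By Lemma~\ref{ac}, it suffices to show that
$\Sigma_\pm(V_\omega)$ has measure zero.

Choose $n_k\to\pm\infty$ with $T^{n_k}\omega\in\Omega_k$. Then
$T^{n_k}\omega\to\omega_0$ and $V_\omega(n_k)\to l$. The continuity hypothesis gives
$V_\omega(n_k+n)\to f(T^n\omega_0)$ for $n<0$. Since $f$ is bounded, a subsequence of
$S^{n_k}V_\omega$ converges pointwise. Its limit $W$ satisfies $W(0)=l$ and
$W(n)=f(T^n\omega_0)$ for $n<0$. In the same way, the sets $\Omega_k'$ yield a limit
$W'$ of $V_\omega$ at $\pm\infty$ with $W'(0)=l'$ and $W'=W$ on $\Z_-$.

The potentials $W$ and $W'$ have the same $m_-$. By Lemma~\ref{key}, their functions
$m_+$ agree a.e.\ on $\Sigma_\pm(V_\omega)$. If this set had positive measure, they
would agree on all of $\C_+$. But \eqref{rec} shows that
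$$
W(0)=\lim_{y\to\infty}\Bigl(iy+\frac1{m_+(iy,W)}\Bigr),
$$
and likewise for $W'$. This would force $l=l'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Absorb $\lambda$ into $f$, let $T$ be rotation by $\alpha$, and let $\omega_0$ be the
point of discontinuity. Since $\alpha$ is irrational, $f$ is continuous at
$T^n\omega_0$ for all $n<0$. Since $f$ is bounded and the discontinuity is not
removable, there are points $t_k,t_k'\ne\omega_0$ tending to $\omega_0$ with
$f(t_k)\to l$ and $f(t_k')\to l'\ne l$. Let $\Omega_k$ be an open interval about $t_k$,
of length less than $1/k$, on which $|f-f(t_k)|<1/k$. Define $\Omega_k'$ similarly.
These intervals exhibit $l$ and $l'$ as essential limits.

Every forward and every backward orbit of an irrational rotation enters each open
interval infinitely often. Hence \eqref{visit} holds for \emph{all} $\omega$, and the
preceding proof applies to each of them.
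\end{proof}

\noindent\textit{Remark.} The extension noted in \cite{DK}, to functions on the circle
with finitely many discontinuities, not all removable, follows in the same way.
Correcting $f$ at its removable discontinuities changes each $V_\omega$ at finitely
many sites and so does not affect its limits at $\pm\infty$. Among the remaining
discontinuities, take for $\omega_0$ one whose backward orbit contains no other.

The route through Kotani theory also shows that the Lyapunov exponent is positive at
almost every energy. That is not part of Theorems~\ref{T1} and~\ref{T2}, and we do not
reprove it here.

\begin{thebibliography}{99}

\bibitem{BLY} R.~Bessonov, M.~Luki\'c, and P.~Yuditskii, Reflectionless canonical
systems, I. Arov gauge and right limits, arXiv:2011.05261.

\bibitem{BP1} S.~V.~Breimesser and D.~B.~Pearson, Asymptotic value distribution for
solutions of the Schr\"odinger equation, \textit{Math. Phys. Anal. Geom.} \textbf{3}
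(2000), 385--403.

\bibitem{BP2} S.~V.~Breimesser and D.~B.~Pearson, Geometrical aspects of spectral
theory and value distribution for Herglotz functions, \textit{Math. Phys. Anal. Geom.}
\textbf{6} (2003), 29--57.

\bibitem{BRZ} J.~Breuer, E.~Ryckman, and M.~Zinchenko, Right limits and reflectionless
measures for CMV matrices, \textit{Comm. Math. Phys.} \textbf{292} (2009), 1--28.

\bibitem{CF} S.~L.~Carvalho and D.~C.~P.~Freitas, The Oracle Theorem for matrix-valued
Jacobi operators, arXiv:2607.03507.

\bibitem{D} D.~Damanik, Lyapunov exponents and spectral analysis of ergodic
Schr\"odinger operators: a survey of Kotani theory and its applications,
arXiv:math-ph/0605054.

\bibitem{DK} D.~Damanik and R.~Killip, Ergodic potentials with a discontinuous sampling
function are non-deterministic, \textit{Math. Res. Lett.} \textbf{12} (2005), 187--192.

\bibitem{G} J.~B.~Garnett, \textit{Bounded Analytic Functions}, Academic Press, New
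York, 1981.

\bibitem{K1} S.~Kotani, Ljapunov indices determine absolutely continuous spectra of
stationary random one-dimensional Schr\"odinger operators, in \textit{Stochastic
Analysis (Katata/Kyoto, 1982)}, North-Holland, Amsterdam, 1984, 225--247.

\bibitem{K2} S.~Kotani, Jacobi matrices with random potentials taking finitely many
values, \textit{Rev. Math. Phys.} \textbf{1} (1989), 129--133.

\bibitem{LS} Y.~Last and B.~Simon, Eigenfunctions, transfer matrices, and absolutely
continuous spectrum of one-dimensional Schr\"odinger operators, \textit{Invent. Math.}
\textbf{135} (1999), 329--367.

\bibitem{R1} C.~Remling, The absolutely continuous spectrum of Jacobi matrices,
\textit{Ann. of Math.} \textbf{174} (2011), 125--171.

\bibitem{R2} C.~Remling, Generalized reflection coefficients, arXiv:1406.1481.

\bibitem{S} B.~Simon, Kotani theory for one dimensional stochastic Jacobi matrices,
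\textit{Comm. Math. Phys.} \textbf{89} (1983), 227--234.

\bibitem{T} G.~Teschl, \textit{Jacobi Operators and Completely Integrable Nonlinear
Lattices}, Amer. Math. Soc., Providence, RI, 2000.

\end{thebibliography}

\end{document}
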